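\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\cI{{\mathcal I}}
\def\cJ{{\mathcal J}}
\def\cO{{\mathcal O}}
\def\Hilb{\mathrm{Hilb}}
\def\Nklt{\mathrm{Nklt}}
\def\Pic{\mathrm{Pic}}
\def\rk{\mathrm{rk}\,}

\title[Thin sets from subvarieties]{On thin sets arising from subvarieties in Manin's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lehmann and Tanimoto showed that the subvarieties whose geometric invariants are too large for Manin's Conjecture contribute only a thin set of rational points. We give a short proof that does not use boundedness of singular Fano varieties, invariance of plurigenera, or the relative minimal model program.
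\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $F$, a geometrically uniruled smooth projective $F$-variety $X$, and a big and nef $\bQ$-divisor $L$ on $X$. According to Manin's Conjecture, under suitable hypotheses the number of rational points of $L$-height at most $B$ outside an exceptional set grows like $cB^{a(X,L)}(\log B)^{b(F,X,L)-1}$. Here
\[
a(X,L)=\min\{t\in\bR \mid K_X+tL \text{ is pseudo-effective}\},
\]
and $b(F,X,L)$ is the codimension in $N^1(X)$ of the smallest supported face of the pseudo-effective cone that contains $K_X+a(X,L)L$. The pair $(X,L)$ is \emph{adjoint rigid} if this divisor has Iitaka dimension $0$.

The exceptional set can be Zariski dense \cite{BT96}, and Peyre \cite{Pey03} proposed that it should be \emph{thin}: a finite union of sets $f(Y(F))$, where $f:Y\to X$ is generically finite onto its image and has no rational section. For this to be consistent, the subvarieties with large invariants must together contribute only a thin set. That is the main theorem of Lehmann and Tanimoto \cite[Theorem 1.5]{LT17}, which we prove in the following form.

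\begin{theo}\label{theo: main}
Let $X$ be a geometrically uniruled smooth projective variety over a number field $F$, and let $L$ be a big and nef $\bQ$-divisor such that $(X,L)$ is adjoint rigid. There is a thin set $Z\subset X(F)$ with the following property. Let $Y\subsetneq X$ be a geometrically integral subvariety such that either $L|_Y$ is not big or
\[
(a(Y,L),b(F,Y,L))\geq (a(X,L),b(F,X,L))
\]
in the lexicographic order. Then:
\begin{enumerate}
\item $Z$ contains the image of every rational point of the normalization of $Y$, and hence of any resolution of $Y$;
\item $Z$ contains all of $Y(F)$ if $L|_Y$ is not big, if $a(Y,L)>a(X,L)$, or if $(Y,L)$ is adjoint rigid.
\end{enumerate}
\end{theo}

\begin{rema}
In \cite{LT17} it is also assumed that $L$ is semiample and that $\rho(X)=\rho(\overline X)$. The conclusion is written there in terms of $Y(F)$ for every $Y$. Taken literally this is false, because of non-normal points of the subvarieties not covered by (2); see Example~\ref{exam: nodal}. One has to count the points coming from a smooth or normal model, as in \cite[Conjecture 1.1]{LT17} and \cite{LST22}.
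\end{rema}

Tanimoto \cite[Section 4]{Tan18} gave a streamlined account of the original proof, and Lehmann, Sengupta, and Tanimoto \cite{LST22} proved a more general theorem that also treats generically finite covers. We keep the two-step plan of \cite{LT17} and simplify both steps.

\subsection{Boundedness}
The first step is the following known statement.

\begin{theo}\label{theo: bounded}
Let $X$ be a smooth complex projective variety and let $L\sim_\bQ A+G$ be a nef $\bQ$-divisor, with $A$ ample and $G$ effective. Then $A^{\dim Y}\cdot Y$ is bounded as $Y$ ranges over the subvarieties not contained in the support of $G$ such that $(Y,L)$ is adjoint rigid and $a(Y,L)\geq 1$.
\end{theo}

This is where the earlier proofs use their deepest inputs. For semiample $L$, \cite[Corollary 4.8]{LT17} relies on a boundedness theorem of Hacon and Xu \cite{HX15} and on the finiteness of the spectrum of $a$-invariants \cite{DC17, HJ17}, which in turn rests on \cite{Bir19}. The proofs in \cite{Tan18, LST22} invoke Birkar's solution of the Borisov--Alexeev--Borisov Conjecture \cite{Bir19, Bir21}.

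We prove Theorem~\ref{theo: bounded} with textbook properties of multiplier ideals. The strategy comes from McKernan \cite{McK02}: if the degree of $Y$ is large, produce non-klt centers of small degree, arrange that they fiber $Y$ birationally, and contradict the Koll\'ar--Shokurov connectedness principle. Non-klt centers and connectedness also appear in \cite{HJ17, Bir19}. What makes our situation easy is that the centers lie in the fixed variety $X$, so those of small degree automatically form a bounded family. The product theorem of Viehweg and Hwang \cite{Vie95, Hwa07} then applies to them with a uniform constant. It shows both that they form a fibration and that the non-klt locus is disconnected.

\subsection{Thinness}
The second step treats one family of adjoint rigid subvarieties at a time. In \cite{LT17} it requires the constancy of the $a,b$-invariants in families and the generic finiteness of the evaluation map. These are obtained from invariance of log plurigenera \cite{HMX13} and a comparison of the relative and fiberwise minimal model programs. We need no constancy statement. Generic finiteness follows from a tangent space calculation on a single member, and the $b$-invariants are compared by one restriction map of Picard groups. The minimal model program enters only through the absolute statement in Theorem~\ref{theo: BCHM}.

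\medskip

Section~\ref{sec: preliminaries} states the results we quote and proves two standard lemmas on the invariants. We prove Theorem~\ref{theo: bounded} in Section~\ref{sec: bounded} and Theorem~\ref{theo: main} in Section~\ref{sec: thin}. Section~\ref{sec: example} contains the example on non-normal points.

\section{Preliminaries}\label{sec: preliminaries}

Throughout this section the ground field $k$ is a subfield of $\bC$. Varieties and subvarieties are geometrically integral. We write $L$ for any pullback of $L$, and we use the same letter for a divisor and its support.

\subsection{Geometric invariants}
The invariants $a,b$ and adjoint rigidity are unchanged by birational pullback \cite[Propositions 2.7 and 2.10]{HTT15}. On a singular variety of positive dimension they are defined using a resolution. The $a$-invariant and adjoint rigidity are also unchanged by field extension. The following result is \cite[Theorem 1.2 and Corollary 3.9.2]{BCHM}; for the rationality of $a$ see \cite[Theorem 2.16]{HTT15}.

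\begin{theo}\label{theo: BCHM}
Let $Y$ be a smooth complex projective variety and $L$ a big and nef $\bQ$-divisor with $a=a(Y,L)>0$. Then $a$ is rational. There are a klt pair $(Y,\Theta)$ with $\Theta\sim_\bQ aL$ and a $(K_Y+\Theta)$-negative birational contraction $\phi:Y\dashrightarrow Y'$ such that $(Y',\phi_*\Theta)$ is a projective $\bQ$-factorial klt pair and $K_{Y'}+\phi_*\Theta$ is semiample. In particular $\kappa(K_Y+aL)\geq 0$.
\end{theo}

The next two lemmas are versions of results in \cite{HTT15, LTT18}.

\begin{lemm}\label{lemm: rigid}
Let $Y$ be smooth and projective over $k$, and let $L$ be big and nef with $(Y,L)$ adjoint rigid and $a=a(Y,L)>0$. Let $E$ be the effective $\bQ$-divisor with $E\sim_\bQ K_Y+aL$. Then $H^i(Y,\cO_Y)=0$ for $i>0$, and
\[
b(k,Y,L)=\rk\Pic(Y\smallsetminus E).
\]
\end{lemm}

\begin{proof}
Apply Theorem~\ref{theo: BCHM} to $Y_\bC$. Rigidity gives $K_{Y'}+\phi_*\Theta\sim_\bQ 0$, so the divisors contracted by $\phi$ are exactly the components of $E_\bC$. As $\phi_*\Theta$ is big, $Y'$ carries a klt log Fano boundary. Kawamata--Viehweg vanishing and the rationality of klt singularities give the first assertion. In particular $N^1(Y)=\Pic(Y)_\bR$.

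Let $H$ be ample on $Y'$. The functional $D\mapsto \phi_*D\cdot H^{\dim Y-1}$ is non-negative on pseudo-effective classes. It vanishes on such a class $D\in N^1(Y)$ exactly when $\phi_*D\equiv 0$, that is, when $D$ is a combination of the components of $E_\bC$. By Galois averaging, $D$ is then a combination of the components of $E$. On the other hand, every face containing $E$ contains its components. So these components span the same subspace as the minimal supported face, and the formula follows.
\end{proof}

For a point $w$ of a Hilbert scheme, not necessarily closed, we denote its residue field by $k(w)$ and the corresponding subscheme over $k(w)$ by $Y_w$. When $k$ is a number field, $k(w)$ embeds in $\bC$.

\begin{lemm}\label{lemm: Iitaka}
Let $X$ be a projective variety over a number field $F$, let $L$ be nef, and let $Y\subset X$ be a subvariety with $L|_Y$ big and $a=a(Y,L)>0$. There is a point $\zeta=\zeta(Y)\in\Hilb(X)$ such that $Y_\zeta$ is a subvariety of positive dimension and:
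\begin{enumerate}
\item the projection $Y_\zeta\to X$ dominates $Y$ and identifies the function fields of $Y_\zeta$ and $Y$;
\item $(Y_\zeta,L)$ is adjoint rigid and $a(Y_\zeta,L)=a$;
\item $b(F,Y,L)\leq b(k(\zeta),Y_\zeta,L)$.
\end{enumerate}
If $(Y,L)$ is adjoint rigid, then $Y_\zeta=Y$.
\end{lemm}

\begin{proof}
Choose a resolution $\widetilde Y$ on which the Iitaka fibration of $K_{\widetilde Y}+aL$ is a morphism $\pi:\widetilde Y\to T$, with $K_{\widetilde Y}+aL\sim_\bQ\pi^*H+D$ for $H$ ample and $D$ effective. Let $V$ be the generic fiber. It has positive dimension because $K_{\widetilde Y}+aL$ is not big, and $\kappa(K_V+aL)=0$ by \cite[Theorem 2.1.33]{Laz04}. So $a(V,L)=a$ and $(V,L)$ is adjoint rigid. The image of $V$ in $X_{F(T)}$ defines a map $T\dashrightarrow\Hilb(X)$ which is generically injective, hence birational onto its image. Let $\zeta$ be the generic point of that image. Then $V$ is a resolution of $Y_\zeta$, and only (3) remains.

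The kernel of the surjection $\Pic(\widetilde Y)\to\Pic(V\smallsetminus D)$ is generated by the components of $D$ and the $\pi$-vertical prime divisors. Each of these occurs in an effective divisor $\bQ$-linearly equivalent to $\pi^*H+D$, so it lies in every face containing $K_{\widetilde Y}+aL$. Thus $b(F,Y,L)\leq\rk\Pic(V\smallsetminus D)$, which equals $b(k(\zeta),V,L)$ by Lemma~\ref{lemm: rigid}.
\end{proof}

\subsection{Singularities of pairs}
Let $\Delta$ be an effective $\bQ$-divisor on a smooth complex variety $Y$. The non-klt locus $\Nklt(Y,\Delta)$ is the zero set of the multiplier ideal $\cJ(\Delta)$. We use the following facts from \cite[Chapter 9]{Laz04}.
\begin{itemize}
\item The pair is klt wherever $\Delta$ has multiplicity less than $1$. The formation of $\Nklt$ commutes with smooth pullback.
\item (Bertini) Adding $\frac1m$ times a general member of a linear system, with $m\geq2$, does not change $\Nklt(Y,\Delta)$ outside the base locus.
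\item (Inversion of adjunction) If $S\not\subset\Delta$ is a smooth prime divisor and $(S,\Delta|_S)$ is klt at $y\in S$, then $(Y,\Delta+cS)$ is klt at $y$ for $0\leq c<1$.
\item (Nadel vanishing) If $Y$ is projective, $M$ is an integral divisor, and $M-K_Y-\Delta$ is big and nef, then $H^1(Y,\cJ(\Delta)\otimes\cO_Y(M))=0$.
\end{itemize}

\subsection{Families of subvarieties}

\begin{defi}
A \emph{resolved family} on a projective variety $X$ consists of a smooth irreducible locally closed subscheme $W\subset\Hilb(X)$ parametrizing subvarieties, a smooth projective morphism $p:U\to W$, and a morphism $s:U\to X$ inducing a resolution $U_w\to Y_w$ for every $w\in W$.
\end{defi}

If an irreducible closed subset of $\Hilb(X)$ contains a point parametrizing a subvariety, then some dense open subset of it is the base of a resolved family: resolve the universal family and shrink. Subvarieties of bounded degree have finitely many Hilbert polynomials. By Noetherian induction they are therefore the members of finitely many resolved families.

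\section{Boundedness of adjoint rigid subvarieties}\label{sec: bounded}

The ground field in this section is $\bC$, and points are closed. Let $X,L,A,G$ be as in Theorem~\ref{theo: bounded}, and put $\deg V=A^{\dim V}\cdot V$.

\subsection{Non-klt centers}
We begin with a form of the product theorem of \cite{Vie95} and \cite[Section 2]{Hwa07}.

\begin{lemm}\label{lemm: product}
Let $p:U\to W$ be a smooth projective morphism of smooth varieties with connected fibers, and let $\Delta$ be an effective $\bQ$-divisor on $U$. Suppose that on every fiber, all effective $\bQ$-divisors in the restriction of the numerical class of $\Delta$ are klt. Then $\Nklt(U,\Delta)$ is a union of fibers.
\end{lemm}

\begin{proof}
The horizontal part of $\Delta$ defines a rational section of the relative Hilbert scheme of $p$. Resolve it by a projective birational morphism $\mu:W'\to W$ with $W'$ smooth, and let $p':U'\to W'$ be the base change. Vertical divisors on $U'$ are pulled back from $W'$. So the crepant pullback of $\Delta$ has the form $\Delta'+p'^*\Gamma$, where $\Delta'$ is effective and contains no fiber. After further blow-ups, $\Gamma$ has simple normal crossing support. Let $\Gamma^{\geq1}$ be the union of its components of coefficient at least $1$.

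Near a point $w\notin\Gamma^{\geq1}$ there are coordinates $z_i$ with $\Gamma\leq c\sum\{z_i=0\}$ for some $0\leq c<1$. The restriction of $\Delta'$ to $U'_w$ is klt by hypothesis. Applying inversion of adjunction once for each coordinate, we find that $\Delta'+c\sum p'^*\{z_i=0\}$ is klt along $U'_w$. Hence the non-klt locus of $\Delta'+p'^*\Gamma$ is $p'^{-1}(\Gamma^{\geq1})$, and its image in $U$ is $p^{-1}(\mu(\Gamma^{\geq1}))$.
\end{proof}

\begin{defi}
Let $Y\not\subset G$ be a subvariety of $X$ and let $Y^*$ be the smooth locus of $Y\smallsetminus G$. A \emph{$t$-center} of $Y$ is the closure of an irreducible component of $\Nklt(Y^*,\Delta)$, where $\Delta$ is an effective $\bQ$-Cartier divisor on $Y$ with $\Delta\sim_\bQ t'L$ for some $t'\leq t$.
\end{defi}

Centers of large degree can be cut down by the method of Angehrn and Siu \cite{AS95}; compare \cite[Section 10.4]{Laz04}.

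\begin{lemm}\label{lemm: cut}
Let $V$ be a $t$-center of $Y$, or let $V=Y$ and $t=0$. Suppose that $r=\dim V>0$ and $\deg V>(r/\delta)^r$ for a rational $\delta>0$. Then a general point of $V$ lies on a $(t+\delta)$-center of dimension less than $r$.
\end{lemm}

\begin{proof}
Let $y\in V\cap Y^*$ be a smooth point of $V$. For $m$ large and divisible, a dimension count gives a non-zero section of $m\delta A|_V$ vanishing to order greater than $mr$ at $y$. By Serre's theorems we may assume that it extends to $Y$ and that its extensions have no common zero outside $V$. Let $mD$ be the divisor of a general extension. Note that $D+\delta G|_Y\sim_\bQ\delta L$ and that $G$ does not meet $Y^*$. If $V=Y$ we are done, since $D$ has multiplicity greater than $\dim Y$ at $y$.

Otherwise let $\Delta$ define $V$. Scaling $\Delta$ down, we may assume that it is log canonical but not klt at the generic point of $V$. On a log resolution there is then a divisor $S$ of log discrepancy $0$ with center $V$. Take $y$ general, and let $P$ be a component of the fiber of $S\to V$ over $y$. Near a general point of $P$ the crepant pullback of $\Delta$ is $S$, and there are coordinates with $S=\{u=0\}$ and $P=\{u=z_1=\dots=z_r=0\}$. Let $v$ be the monomial valuation with $v(z_i)=1$ and $v(u)$ a large integer. It is centered at $y$, its log discrepancy for $\Delta$ is $r$, and $v(D)=\mathrm{mult}_P(D|_S)>r$. Hence $c\Delta+D$ is not klt at $y$ when $c<1$ is close to $1$.

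By Bertini, $\Nklt(Y^*,c\Delta+D)\subset\Nklt(Y^*,\Delta)$, and the latter set agrees with $V$ near the general point $y$. Finally $c\Delta+D$ is klt at the generic point of $V$, because $c<1$ and $V\not\subset D$. So $c\Delta+D+\delta G|_Y$ defines the required center.
\end{proof}

\subsection{Centers of bounded degree}
The next proposition is the heart of the argument.

\begin{prop}\label{prop: small}
For every $e$ there is a rational number $\epsilon(e)>0$ with the following property. If $Y\not\subset G$ is a subvariety with $(Y,L)$ adjoint rigid and $a=a(Y,L)\geq1$, then the union of the $\epsilon(e)$-centers of $Y$ of degree at most $e$ is not dense in $Y$.
\end{prop}

\begin{proof}
The subvarieties of $X$ of degree at most $e$ are the members of finitely many resolved families. Fix a relatively very ample divisor $H$ on each. Choose $\epsilon=\epsilon(e)<\frac12$ so that $2\epsilon\,L\cdot H^{r-1}\cdot U_w<1$ for all their fibers $U_w$ of dimension $r>0$. For $t\leq2\epsilon$, an effective $\bQ$-divisor of class $tL$ on a fiber has multiplicity less than $1$ everywhere. So Lemma~\ref{lemm: product} applies to these classes on every subfamily with smooth base. Note that $\epsilon$ does not depend on $Y$.

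Suppose that the conclusion fails for $Y$. Stratifying the closed loci of members contained in $Y$, we find a single resolved subfamily $p:U\to W$, $s:U\to Y$ such that the members which are $\epsilon$-centers have dense union in $Y$.

\emph{Step 1: $s$ is birational.} Choose a dense open set $Y^\circ\subset Y^*$ over which $s$ is smooth, and also finite if $\dim U=\dim Y$. Let $Y_w$ be an $\epsilon$-center meeting $Y^\circ$, defined by $\Delta$, and let $y\in Y_w$ be general. Suppose that $u\in U_{w'}$ maps to $y$. Then $u\in\Nklt(U,s^*\Delta)$, so $U_{w'}\subset\Nklt(U,s^*\Delta)$ by Lemma~\ref{lemm: product}. Therefore $Y_{w'}\cap Y^\circ\subset\Nklt(Y^\circ,\Delta)$. Near $y$ this locus is $Y_w$, and so $w'=w$. As $U_w\to Y_w$ is birational, $s^{-1}(y)$ is a single point. By the choice of $Y^\circ$, the map $s$ is an isomorphism over $Y^\circ$.

\emph{Step 2: a disconnected non-klt locus.} Compactify $U$ to a resolution $\widetilde Y\to Y$, write $K_{\widetilde Y}+aL\sim_\bQ E\geq0$, and shrink $Y^\circ$ so that it avoids $E$. Choose an $\epsilon$-center $Y_{w_1}$ meeting $Y^\circ$, defined by $\Delta_1$. Then choose an $\epsilon$-center $Y_{w_2}$ meeting $Y^\circ\smallsetminus\Delta_1$, defined by $\Delta_2$. In particular $w_1\neq w_2$. Let $\Delta$ be the pullback of $\Delta_1+\Delta_2$ to $\widetilde Y$.

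The locus $\Nklt(\widetilde Y,\Delta)$ contains $U_{w_1}$ and has $U_{w_2}$ as an irreducible component. By Lemma~\ref{lemm: product}, its intersection with $U$ is the preimage of a closed subset of $W$, in which $w_2$ must be an isolated point. Since $U_{w_2}$ is projective, it is a connected component of $\Nklt(\widetilde Y,\Delta)$.

\emph{Step 3: vanishing.} Put $\cI=\cJ(\Delta+\lceil E\rceil-E)\otimes\cO_{\widetilde Y}(\lceil E\rceil)$. We have $E-K_{\widetilde Y}-\Delta\sim_\bQ(a-t)L$ with $t\leq2\epsilon<a$, so $H^1(\widetilde Y,\cI)=0$ by Nadel vanishing. Moreover $\cI$ contains $\cJ(\Delta+\lceil E\rceil)\otimes\cO_{\widetilde Y}(\lceil E\rceil)=\cJ(\Delta)$. This gives a map
\[
\cO_{\widetilde Y}/\cJ(\Delta)\longrightarrow\cO_{\widetilde Y}(\lceil E\rceil)/\cI
\]
which is an isomorphism over $Y^\circ$. By Step 2 the source has a section equal to $1$ along $U_{w_2}$ and to $0$ elsewhere. Its image lifts to a rational function $f\in H^0(\widetilde Y,\cO_{\widetilde Y}(\lceil E\rceil))$. On $Y^\circ$ the function $f$ takes both values $0$ and $1$, so it is not constant. This contradicts $\kappa(E)=0$.
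\end{proof}

\begin{proof}[Proof of Theorem \ref{theo: bounded}:]
Set $\epsilon_0=\epsilon(1)$, and for $r\geq1$ set
\[
e_r=(2r/\epsilon_{r-1})^r,\qquad \epsilon_r=\min\{\epsilon_{r-1}/2,\ \epsilon(e_r)\}.
\]
Let $Y$ be as in the theorem, and let $C_r\subset Y$ be the closure of the union of the $\epsilon_r$-centers of dimension at most $r$. We show by induction that $C_r\neq Y$. For $r=0$ this is Proposition~\ref{prop: small}. For $r>0$, the $\epsilon_r$-centers of dimension less than $r$ lie in $C_{r-1}$. So do those of dimension $r$ and degree greater than $e_r$, by Lemma~\ref{lemm: cut} with $\delta=\epsilon_{r-1}/2$. The remaining ones are not dense, by Proposition~\ref{prop: small}.

Now let $d=\dim Y$. If $\deg Y>e_d$, then Lemma~\ref{lemm: cut} with $V=Y$ would give $C_{d-1}=Y$. Hence $\deg Y\leq e_d$.
\end{proof}

\section{Thin sets arising from subvarieties}\label{sec: thin}

We return to the number field $F$ and to $X,L$ as in Theorem~\ref{theo: main}. Points of schemes need not be closed. Since $X$ is geometrically uniruled, $a(X,L)$ is positive, and we rescale $L$ so that $a(X,L)=1$. Write $K_X+L\sim_\bQ E\geq0$.

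\subsection{Geometric properties of families}
The first proposition replaces \cite[Proposition 4.14]{LT17}.

\begin{prop}\label{prop: finite}
Let $p:U\to W$, $s:U\to X$ be a resolved family. Let $w\in W$ be a point such that $L$ is big on $Y_w$, the pair $(Y_w,L)$ is adjoint rigid, and $a(Y_w,L)\geq1$. Suppose that $s$ is smooth at some point of $U_w\smallsetminus s^{-1}(E)$. Then $a(Y_w,L)=1$ and $\dim U=\dim X$.
\end{prop}

\begin{proof}
Embedding $k(w)$ in $\bC$, we may work with a closed point over $\bC$. Put $V=U_w$, $T=T_wW$, and $c=\dim X-\dim V$. The normal bundle of $V$ in $U$ is $T\otimes\cO_V$. For general $u\in V$ the differential of $s$ induces a surjection
\[
\sigma_u:T\longrightarrow T_{s(u)}X/T_{s(u)}Y_w
\]
onto a space of dimension $c$. Composing $\det T_V\otimes\bigwedge^cT\to\bigwedge^{\dim X}T_U|_V$ with $\bigwedge^{\dim X}ds$, we obtain a linear map
\[
\lambda:\textstyle\bigwedge^cT\longrightarrow H^0(V,K_V-s^*K_X)
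\]
whose value at $u$ is $\bigwedge^c\sigma_u$. In particular $\lambda\neq0$. So $K_V+L\sim_\bQ(K_V-s^*K_X)+s^*E|_V$ is a sum of two effective classes, and $a(V,L)=1$.

Adjoint rigidity now forces $h^0(V,K_V-s^*K_X)=1$, so $\lambda$ has rank one. Thus the Pl\"ucker coordinates of $\sigma_u$ are independent of $u$ up to scaling, and $\ker\sigma_u$ is independent of $u$. A vector in this kernel is an element of $T_w\Hilb(X)=\mathrm{Hom}(\cI_{Y_w},\cO_{Y_w})$ that vanishes at a general point of $Y_w$. It is zero because $Y_w$ is integral. Hence $\dim W=c$.
\end{proof}

The second proposition isolates the monodromy argument behind \cite[Proposition 5.1]{LT17}.

\begin{prop}\label{prop: Picard}
Let $p:U\to W$ be a resolved family such that $H^1(\cO)=H^2(\cO)=0$ on some fiber. After shrinking $W$, there is a connected finite \'etale Galois cover $W'\to W$ such that $\Pic(U)_\bQ\to\Pic(U_w)_\bQ$ is surjective for every $w\in W$ whose fiber $W'_w$ is connected.
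\end{prop}

\begin{proof}
By semicontinuity we may assume that the vanishing holds on all fibers. The exponential sequence then identifies the Picard group of each complex fiber with $H^2(-,\bZ)$. Choose finitely many generators $M_i$ for the Picard group of the geometric generic fiber. They are defined over a finite Galois extension of $F(W)$. After shrinking $W$, this extension defines an \'etale cover $W'$, and the $M_i$ extend to $U'=U\times_WW'$. Their Chern classes are sections of the local system of second cohomology groups on $W'(\bC)$. They generate it at the points over the generic point of $W'$, hence everywhere. So the $M_i$ generate the Picard group of every geometric fiber, and therefore of every fiber of $U'\to W'$.

Suppose that $W'_w$ is a single point $w'$, and let $D\in\Pic(U_w)$. The pullback of $D$ to $U'_{w'}$ is the restriction of some $M\in\Pic(U')$. The norm of $M$ along $U'\to U$ then restricts to $\deg(W'/W)\cdot D$.
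\end{proof}

\subsection{Construction of the thin set}

\begin{proof}[Proof of Theorem \ref{theo: main}:]
Write $L\sim_\bQ A+G$ over $F$ with $A$ ample and $G$ effective, and put $G(F)$ in $Z$. It remains to treat the subvarieties $Y\not\subset G$ in the theorem. For these $L|_Y$ is big and $a(Y,L)\geq1$. By Theorem~\ref{theo: bounded}, the points $\zeta(Y)$ of Lemma~\ref{lemm: Iitaka} lie in a finite type subscheme of $\Hilb(X)$. We use Noetherian induction on the closure of this set of points. It thus suffices to treat those $Y$ with $\zeta=\zeta(Y)\in W$, where $p:U\to W$, $s:U\to X$ is a resolved family in whose base these points are dense. We are free to shrink $W$.

If $s$ is not dominant, all these $Y$ lie in the proper closed set $\overline{s(U)}$, and we are done. Otherwise shrink $W$ so that every fiber contains a point outside $s^{-1}(E)$ at which $s$ is smooth. By Proposition~\ref{prop: finite}, $s$ is generically finite and each of our $Y$ has $a(Y,L)=1$. Consequently
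\begin{equation}\label{eqn: b}
b(F,X,L)\leq b(F,Y,L)\leq b(k(\zeta),U_\zeta,L).
\end{equation}
By Lemma~\ref{lemm: rigid}, we may shrink $W$ again and choose $W'\to W$ as in Proposition~\ref{prop: Picard}.

Choose a dense open set $X^\circ\subset X$ over which $s$ is finite and $(s,p):U\to X\times W$ is an embedding. Put the rational points of $X\smallsetminus X^\circ$ in $Z$. For $Y$ meeting $X^\circ$, let $Y^\circ$ be the normalization of $Y\cap X^\circ$. By Lemma~\ref{lemm: Iitaka}(1), the part of the closure of $U_\zeta$ lying over $X^\circ$ is finite and birational over $Y\cap X^\circ$. So $Y^\circ\to X$ lifts to a morphism $g:Y^\circ\to U$, and $p\circ g$ sends the generic point to $\zeta$. If $(Y,L)$ is adjoint rigid, then $Y\cap X^\circ$ is isomorphic to an open subset of $U_\zeta$, so it equals $Y^\circ$. For both (1) and (2), it is therefore enough to place the sets $s(g(Y^\circ(F)))$ in one thin set. If $\deg s\geq2$, we take $s(U(F))$.

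Assume that $s$ is birational. We claim that $W'_\zeta$ is disconnected. Compactify $U$ to a smooth projective variety $X'$ with morphisms $s:X'\to X$ and $p:X'\to\overline W$, where $\overline W$ is the closure of $W$ in $\Hilb(X)$. The rigid divisor $E'=s^*E+K_{X'/X}\sim_\bQ K_{X'}+L$ contains no fiber over $W$, and $E'|_{U_\zeta}\sim_\bQ K_{U_\zeta}+L$. Consider the restriction map
\[
\Pic(X'\smallsetminus E')_\bQ\longrightarrow\Pic(U_\zeta\smallsetminus E')_\bQ .
\]
It kills $p^*H$ for $H$ ample on $\overline W$. This class is non-zero in the source: otherwise $p^*H$ would be $\bQ$-linearly equivalent to a divisor supported on $E'$, giving $\kappa(E')\geq\dim W=\dim X-\dim Y_\zeta>0$. By Lemma~\ref{lemm: rigid} and \eqref{eqn: b}, the dimension of the source is at most that of the target. So the map is not surjective, and the claim follows from Proposition~\ref{prop: Picard}.

The finite \'etale cover $Y^\circ\times_WW'\to Y^\circ$ thus has disconnected generic fiber. Since $Y^\circ$ is normal, the cover itself is disconnected, and so is each of its fibers. For $y\in Y^\circ(F)$, the decomposition group of $W'\to W$ at the rational point $p(g(y))$ is therefore a proper subgroup $\Gamma$ of the Galois group. Hence $p(g(y))$ lifts to a rational point of $W'/\Gamma$, and $s(g(y))$ is the image of a rational point under
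\[
U\times_W(W'/\Gamma)\longrightarrow X.
\]
There are finitely many such maps. Each has irreducible source and is generically finite of degree at least $2$, so together they define a thin set.
\end{proof}

\section{An example}\label{sec: example}

We finish by showing that the normalization cannot be omitted from Theorem~\ref{theo: main}(1), even under the additional hypotheses of \cite{LT17}. The ground field is $\bQ$.

\begin{exam}\label{exam: nodal}
Consider the smooth Fano quadric bundle studied in \cite{BHB20},
\[
X=\Big\{\sum_{i=0}^3y_ix_i^2=0\Big\}\subset\bP^3_x\times\bP^3_y,\qquad L=-K_X.
\]
The pair $(X,L)$ is adjoint rigid, with $a(X,L)=1$ and $b(\bQ,X,L)=\rho(X)=\rho(\overline X)=2$. Let $w_0,\dots,w_3\in\bQ^\times$, and put $\delta=w_0w_1w_2w_3$ and $u=1+t(t^2-\delta)$. Let $C\subset\bP^3_y$ be the curve parametrized by
\[
t\longmapsto(w_0t^2/\delta:w_1:w_2u:w_3u).
\]
The parametrization is birational, since $t=(u-1)/(t^2-\delta)$. It sends $t=\pm\sqrt\delta$ to $w=(w_0:w_1:w_2:w_3)$. As $X\to\bP^3_y$ is flat, the preimage $Y$ of $C$ is a geometrically integral threefold. It contains the whole fiber over $w$.

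The generic fiber of $Y\to C$ is a smooth quadric over $\bQ(t)$ with square discriminant $(tu)^2$, so it has Picard rank $2$. On a resolution $\widetilde Y$ that preserves this fiber, $K_{\widetilde Y}+L$ restricts trivially to it. Hence $a(Y,L)\geq1$. The pseudo-effective classes restricting to zero on the generic fiber form a supported face of codimension at least $2$. So if $a(Y,L)=1$, then $b(\bQ,Y,L)\geq2$.

Thus every point of $X(\bQ)$ with $y_0y_1y_2y_3\neq0$ lies on a subvariety $Y$ satisfying the inequality of Theorem~\ref{theo: main}. The variety $X$ is $\bQ$-rational, being a projective bundle over $\bP^3_x$. By Hilbert's Irreducibility Theorem, these points are not contained in a thin set.
\end{exam}

\end{document}
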